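\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The price of selfnormalization outside Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Selfnormalized tests keep their level without knowledge of the long-run
covariance, and they pay for this with power. We determine how much they must
pay when a change in the mean of $p$-dimensional data is measured in the
$\ell_r$ norm. The price is the smallest factor within which one test can match,
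for all covariance matrices at once, the minimax detection radius available
when the covariance is known. We prove that the price is bounded if and only if
$r=2$. It is of exact order $(\log p)^{1/4}$ for the supremum norm, equals
$p^{1/8+o(1)}$ for the $\ell_1$ norm, and is polynomial in $p$ for every finite
$r\ne2$. We find the exact exponent for all $r\le4$ and all even $r$. Explicit
rank tests with a bounded number of degrees of freedom attain these rates. For
finite $r>2$, even a polynomially growing number of degrees of freedom does not
improve them. Consequently the price is infinite in $C([0,1])$ and in every
$L^r([0,1])$ with $r\neq 2$.
\end{abstract}

\section{Introduction}

A test for the mean of a time series has to cope with an unknown long-run
covariance. Selfnormalization \citep{shao2010,shaozhang2010} and the related
series methods \citep{phillips2005,mueller2007} do not try to estimate it
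consistently. They compare the statistic of interest with other functionals of
the partial sum process that carry noise only. This gives accurate levels at
some loss of power. For a scalar parameter the loss is a constant factor in the
size of the smallest detectable change.

For functional and high-dimensional data, most of the theory has been developed
in Hilbert norms \citep{dkv2020,wzvs2022}. Other norms are often better suited
to the question at hand, such as the supremum norm \citep{dka2020}, the $L^1$
norm \citep{bastian2025} and $\ell_r$ norms of even order \citep{zws2022}.
\citet{bastian2026} observes that the usual selfnormalizer breaks down for the
supremum norm because this norm is not differentiable, and repairs it by
smoothing. That obstacle concerns a particular statistic. It leaves open a more
basic question: is there a difficulty outside Hilbert space that \emph{no}
selfnormalized test can avoid, and how large is it?

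Minimax testing provides the benchmark. For independent Gaussian coordinates
with known variances, the optimal detection radius is known in every $\ell_r$
norm \citep{ingster2003,baraud2002,laurent2012,chhor2024}. \citet{kania2025}
treat relevant hypotheses under white noise, \citet{kotekal2023} treat
particular known correlations, and \citet{apv2026} study general sets of
alternatives under known noise. The work closest to ours is that of
\citet{blanchard2021}. They show that in the Euclidean norm, under a condition
on the sample size, an unknown covariance costs only a constant factor. We know
of no corresponding result, positive or negative, for another norm.

We show that the Euclidean case is the only such case among the $\ell_r$ norms.
In dimension $p$, the unavoidable loss in the detection radius is governed by
the exponent
\begin{equation}\label{eq:kappa}
\kappa(r)=
\begin{cases}
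\dfrac{2-r}{8}, & 1\le r\le2,\\[2ex]
\dfrac{(r-2)(6-r)}{4r(r+2)}, & 2\le r\le4,\\[2ex]
\dfrac{r-2}{2r(r+2)}, & 4\le r<\infty,
\end{cases}
\end{equation}
which vanishes only at $r=2$. Our contributions are the following.
\begin{enumerate}[label=(\roman*)]
\item Every selfnormalized test loses a factor $p^{\kappa(r)-o(1)}$ at some
covariance matrix, and a factor of order $(\log p)^{1/4}$ in the supremum norm.
For $r>2$ this persists when the number of degrees of freedom grows, so it is
not caused by a poor choice of normalizer.
\item We construct tests whose level is controlled under every covariance
matrix and which lose no more than this, for $r\le4$, even $r$ and $r=\infty$.
For the remaining $r$ our two exponents differ by less than $1/96$.
\item To compare these tests with the benchmark, we prove lower bounds on the
known-covariance radius that hold for \emph{every} covariance matrix. For the
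supremum norm they also cover relevant hypotheses with any threshold.
\end{enumerate}

\section{Methodology}

Let $X_1,\dots,X_n\in\R^p$, $p\ge2$, be a time series, for instance curves
recorded on a grid. Assume that $X_i=\mu_1+\epsilon_i$ for $i\le k_0$ and
$X_i=\mu_2+\epsilon_i$ for $i>k_0$. The break location is unknown and satisfies
$L\le k_0\le n-L$, where $L=\lfloor\vartheta n\rfloor$ and
$0<\vartheta\le1/2$. With $D_i=X_i-X_{n-L+i}$, put
\[
\widehat Y_0=\frac1{\sqrt L}\sum_{i=1}^LD_i,\qquad
\widehat Y_j=\sqrt{\frac2L}\sum_{i=1}^L\cos\Big(\frac{\pi j(i-1/2)}L\Big)D_i,
\quad 1\le j\le N.
\]
Suppose that the errors satisfy a weak invariance principle with long-run
covariance $\Sigma/2$, and that $\mu_1-\mu_2=\theta/\sqrt L$. The cosine weights
sum to zero and are orthonormal. Summation by parts and the continuous mapping
theorem therefore show that $(\widehat Y_0,\dots,\widehat Y_N)$ converges weakly
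to
\begin{equation}\label{eq:model}
Y_0=\theta+Z_0,\qquad Y_j=Z_j\quad(1\le j\le N),\qquad
Z_0,\dots,Z_N\ \text{iid }N(0,\Sigma).
\end{equation}
Batch means and other orthonormal weights lead to the same experiment. We call
$N$ the number of degrees of freedom and work with \eqref{eq:model} from now
on.

Fix $\alpha\in(0,1/8]$ and $r\in[1,\infty]$. Tests may be randomized. For the
relevant hypothesis $\|\theta\|_r\le\Delta$, the \emph{radius} of a test
$\varphi$ is
\[
\rho_\Delta(\varphi,\Sigma)=\inf\big\{\rho>0:\ \E_{\theta,\Sigma}\varphi\ge1-\alpha
\ \text{ whenever }\|\theta\|_r\ge\Delta+\rho\big\}.
\]
The \emph{oracle radius} $\rho^*_\Delta(\Sigma)$ is the infimum of
$\rho_\Delta(\varphi,\Sigma)$ over all tests that have level $\alpha$ under the
given $\Sigma$. We drop the index when $\Delta=0$. A test is
\emph{selfnormalized} if it has level $\alpha$ under every $\Sigma$. We place
no restriction on its form. The \emph{price of selfnormalization} is
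\[
\Pi_r(p,N)=\inf_{\varphi\ \mathrm{selfnormalized}}\ \sup_{\Sigma\ne0}\
\frac{\rho(\varphi,\Sigma)}{\rho^*(\Sigma)}.
\]
Since $\theta=\sqrt L(\mu_1-\mu_2)$, its square is the price in terms of sample
size. Unless stated otherwise, $c$ and $C$ denote positive constants that depend
only on $r$ and $\alpha$.

\begin{theo}[The price of selfnormalization]\label{theo:main}
There is $N_0=N_0(r,\alpha)$ such that the following holds for every fixed
$N\ge N_0$ as $p\to\infty$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\Pi_r(p,N)$ is bounded if and only if $r=2$.
\item $\Pi_\infty(p,N)\asymp(\log p)^{1/4}$.
\item If $1\le r\le4$ or $r$ is an even integer, then
$\Pi_r(p,N)=p^{\kappa(r)+o(1)}$.
\item For all other finite $r$,
\[
p^{\kappa(r)-o(1)}\le\Pi_r(p,N)\le p^{\kappa(r)+\frac1{4r(r+2)}+o(1)}.
\]
\end{enumerate}
\end{theo}

This is the combination of Theorems~\ref{theo:upper} and \ref{theo:lower}
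below.

\subsection{Bounding the oracle radius}

An upper bound on the price requires a lower bound on $\rho^*(\Sigma)$ for every
$\Sigma$. Write $\Sigma_{ij}=s_is_jR_{ij}$, where the $s_i$ are the standard
deviations and $R$ is a correlation matrix. For $r<\infty$ define
\[
W=\sum_is_i^r,\qquad\lambda_i=\frac{s_i^r}W,\qquad
v_m=\sum_{i,j}\lambda_i\lambda_j|R_{ij}|^m\quad(m>0),\qquad v_0=1.
\]
The function $m\mapsto v_m$ is nonincreasing and log-convex, and
$v_m\ge\sum_i\lambda_i^2\ge1/p$.

\begin{theo}[Oracle radius under an arbitrary covariance]\label{theo:oracle}
Let $\Sigma\ne0$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $r=\infty$, then for every $\Delta\ge0$,
\[
\rho_\Delta^*(\Sigma)\ge c\,(\log p)^{-1/4}\,\E\|Z_0\|_\infty.
\]
\item If $r<\infty$, then $a=\rho^*(\Sigma)/W^{1/r}$ satisfies
\begin{equation}\label{eq:oracle1}
a\ge cp^{-1/4},\qquad v_2\le Ca^{2\min(r,2)}.
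\end{equation}
If moreover $r\ge2$, then
\begin{equation}\label{eq:oracle2}
v_r\le C(\log p)^{r/2}a^{r+2}.
\end{equation}
\end{enumerate}
\end{theo}

The proof uses the second moment method \citep{ingster2003}. The new points are
the priors behind (a) and \eqref{eq:oracle2}, which require no structure of
$\Sigma$.

\subsection{Tests that attain the price}

Our tests compare a statistic with $J=\lceil2/\alpha\rceil$ null replicates, as
in the Monte Carlo test of \citet{dwass1957}. For the supremum norm, let
$\varphi_\infty$ reject if
\[
\|Y_0\|_\infty>\Delta+\max_{1\le j\le J}\|Y_j\|_\infty.
\]

For $r<\infty$ we take $\Delta=0$ and put
\[
k=\lfloor r/2\rfloor,\qquad t=k+1-r/2\in(0,1].
\]
Let $\mathcal M=\{r\}$ if $r$ is an even integer, and
$\mathcal M=\{2k,2k+2\}\setminus\{0\}$ otherwise. The first five noise vectors
provide weights $\hat s_i=\{\sum_{j=1}^5Y_j(i)^2\}^{1/2}$. For each
$m\in\mathcal M$, take $Y_0$ and $m-1$ unused noise vectors, and combine them by
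an orthogonal matrix with first column $m^{-1/2}(1,\dots,1)^\top$. This gives
independent vectors $V_1,\dots,V_m$ with law $N(\theta/\sqrt m,\Sigma)$. Define
\[
U_m=\sum_{i:\,\hat s_i>0}\hat s_i^{\,r-m}\prod_{l=1}^mV_l(i).
\]
Compute replicates $U_{m,1},\dots,U_{m,J}$ by the same formula and with the same
weights, each time replacing $V_1,\dots,V_m$ by $m$ unused noise vectors. The
test $\varphi_r$ rejects if
\[
|U_m|>\max_{1\le j\le J}|U_{m,j}|\quad\text{for some }m\in\mathcal M,
\]
or if $Y_0(i)\ne0$ and $\hat s_i=0$ for some $i$. It needs at most
$5+2(J+1)(r+1)$ degrees of freedom, whatever the dimension. Unweighted product
statistics of even order are due to \citet{he2021} and \citet{zws2022}. The
weights, and the use of two neighbouring orders, adapt them to unequal variances
and to arbitrary $r$.

\begin{theo}[Upper bounds]\label{theo:upper}
The tests $\varphi_r$, $1\le r\le\infty$, are selfnormalized. For every
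$\Sigma\ne0$ and $\Delta\ge0$,
\[
\rho_\Delta(\varphi_\infty,\Sigma)\le C(\log p)^{1/4}\rho^*_\Delta(\Sigma),
\]
and for every $\Sigma\neq0$,
\[
\frac{\rho(\varphi_r,\Sigma)}{\rho^*(\Sigma)}\le
\begin{cases}
Cp^{\kappa(r)},&1\le r\le2,\\
C\sqrt{\log p}\;p^{\bar\kappa(r)},&2<r<\infty,
\end{cases}
\qquad
\bar\kappa(r)=\frac{r-2+2t(1-t)}{2r(r+2)}.
\]
\end{theo}

We have $\bar\kappa(r)=\kappa(r)$ for $2<r\le4$ and for even $r$. For the other
$r>4$, the inequality $t(1-t)\le1/4$ gives
$\bar\kappa(r)-\kappa(r)\le1/\{4r(r+2)\}$. If $\Sigma$ is nonsingular, the
comparisons defining the tests have no ties almost surely. Their rejection
probabilities are then the limits of those obtained from
$\widehat Y_0,\dots,\widehat Y_N$.

\subsection{The price cannot be avoided}

\begin{theo}[Lower bounds]\label{theo:lower}
The following bounds hold for all sufficiently large $p$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
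\item If $N\le(\log p)^2$, then
$\Pi_\infty(p,N)\ge c\sqrt{\log p}\,/\max(N,\log p)^{1/4}$.
\item If $2<r<\infty$ and $N\le\frac12p^{4/(r+2)}$, then
$\Pi_r(p,N)\ge cp^{\kappa(r)}/\sqrt{\log p}$.
\item If $1\le r<2$, and $N$ and $\varepsilon>0$ are fixed, then
$\Pi_r(p,N)\ge p^{\kappa(r)-\varepsilon}$.
\end{enumerate}
\end{theo}

There are two mechanisms. For $r>2$ we use a factor model with random loadings.
The oracle knows the factor space and easily sees a sparse change. With fewer
degrees of freedom than factors, the coordinates look independent and the same
change is invisible. For $r<2$ we place a common disturbance on a small unknown
set of coordinates. The oracle treats this set separately, whereas a
selfnormalized test confuses the disturbance with a weak change in all
coordinates. The proofs build on two known devices, moment matching
\citep{lns1999} and hiding a signal in an unknown variance
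\citep{verzelen2012}.

The definition of the price extends to any separable Banach space $E$, with
$\Sigma$ replaced by a nonzero centered Gaussian law on $E$. We denote it by
$\Pi(E,N)$.

\begin{cor}[Function spaces]\label{cor:banach}
If $E$ is a Hilbert space, then $\Pi(E,N)<\infty$ for $N\ge N_0(2,\alpha)$.
Conversely, if $\Pi(E,N)<\infty$ for some $N$, then $E$ has Rademacher type
$2-\varepsilon$ and cotype $2+\varepsilon$ for all $\varepsilon\in(0,1)$. In
particular, $\Pi(E,N)=\infty$ for every $N$ if $E=C([0,1])$ or if
$E=L^r([0,1])$ with $1\le r<\infty$, $r\ne2$.
\end{cor}

\begin{rem}[Scope of the results]
\begin{enumerate}[label=(\arabic*)]
\item Suppose that the errors are independent and Gaussian and that $\mu_2=0$.
An orthogonal transformation then turns the whole sample into \eqref{eq:model}
with $N=n-1$. In this case Theorem~\ref{theo:lower} applies to every procedure,
including the bootstrap and normalizers built from the entire CUSUM path,
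provided that $n-1$ lies in the stated range.
\item The price is a worst case over all covariances, and the lower bounds
concern $\Delta=0$. It may be smaller under smoothness assumptions or for a
large threshold $\Delta$.
\item We have not determined the exact exponent for $r>4$ that is not an even
integer. We also do not know whether $\Pi(E,N)<\infty$ forces $E$ to be
isomorphic to a Hilbert space.
\end{enumerate}
\end{rem}

\section{Appendix}

We write $|\cdot|$ for the Euclidean norm, $\phi$ for the standard normal
density in any dimension, and $\TV$ for the total variation distance.

\subsection{Proof of Theorem \ref{theo:oracle}}

Choose a $p\times p$ matrix $B$ with $BB^\top=\Sigma$, and let
$g\sim N(0,I_p)$. When $\Sigma$ is known, the noise vectors can be simulated, so
it suffices to consider tests based on $Y_0$.

\begin{lemma}\label{lem:prior}
Suppose that some test rejects with probability at most $1/4$ at $\theta=0$, and
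with probability at least $3/4$ whenever $\|\theta\|_r\ge\rho$. Let $\pi$ be a
measure on $\R^p$ of mass at most one with
\begin{equation}\label{eq:second}
\iint e^{\ip\mu{\mu'}}\,d\pi(\mu)\,d\pi(\mu')\le e.
\end{equation}
Then $\int\|B\mu\|_r^m\,d\pi(\mu)\le C_m\rho^m$ for every $m\ge1$, where $C_m$
depends only on $m$.
\end{lemma}

\begin{proof}
Let $j\ge1$. Rotating $Y_0$ together with $j-1$ simulated noise vectors gives
$j$ independent vectors with law $N(\theta/\sqrt j,\Sigma)$. Apply the test to
each of them, and let $\psi(Y_0)$ be the conditional probability that at least
half of these tests reject. By Hoeffding's inequality, $\psi$ has level
$e^{-j/8}$, and power at least $1-e^{-j/8}$ whenever
$\|\theta\|_r\ge\sqrt j\rho$. The function
$\Lambda(g)=\int e^{\ip\mu g-|\mu|^2/2}\,d\pi(\mu)$ satisfies
$\E\Lambda(g)^2\le e$ by \eqref{eq:second}. The Cauchy--Schwarz inequality
gives
\begin{align*}
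(1-e^{-j/8})\,\pi\big(\|B\mu\|_r\ge\sqrt j\rho\big)
&\le\int\E\psi(B\mu+Bg)\,d\pi(\mu)\\
&=\E[\psi(Bg)\Lambda(g)]\le e^{1/2-j/16}.
\end{align*}
Summation over $j$ proves the claim.
\end{proof}

\paragraph{The supremum norm.}
Let $\varphi$ have level $\alpha$ for $\|\theta\|_\infty\le\Delta$, and let
$\rho>\rho_\Delta(\varphi,\Sigma)$. Write $\mathbf1=(1,\dots,1)^\top$. The test
$\max\{\varphi(\Delta\mathbf1+Y_0),\varphi(\Delta\mathbf1-Y_0)\}$ has level
$2\alpha\le1/4$ at $\theta=0$. If $\|\theta\|_\infty\ge\rho$, one of the vectors
$\Delta\mathbf1\pm\theta$ has norm at least $\Delta+\rho$, so the power is at
least $1-\alpha$. Hence Lemma~\ref{lem:prior} applies with this $\rho$.

Let $(\hat\imath,\hat\varsigma)$ be a measurable maximizer of
$\varsigma\,(Bg)(i)$ over $i\le p$ and $\varsigma=\pm1$. Put
$\xi=\E[g\mid\hat\imath,\hat\varsigma]$. Conditioning on the maximizer is
familiar from bounds on selection bias \citep{russo2016}. We have
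\[
\E\|B\xi\|_\infty\ge\E[\hat\varsigma\,(B\xi)(\hat\imath)]
=\E[\hat\varsigma\,(Bg)(\hat\imath)]=\E\|Z_0\|_\infty.
\]
Jensen's inequality gives $\E e^{\ip x\xi}\le e^{|x|^2/2}$ for all $x$. If $x$
is one of the at most $2p$ values of $\xi$, it follows that
$\Pr(\xi=x)e^{|x|^2}\le e^{|x|^2/2}$. Thus $\E e^{|\xi|^2/2}\le2p$. Let
$\delta^4=1/\log(2p)\le1$, and let $\xi'$ be an independent copy of $\xi$. Then
\[
\E e^{\delta^2\ip\xi{\xi'}}\le\E e^{\delta^4|\xi|^2/2}\le(2p)^{\delta^4}=e.
\]
Lemma~\ref{lem:prior}, applied to the law of $\delta\xi$, yields
$\delta\,\E\|Z_0\|_\infty\le C\rho$. This proves (a).

\paragraph{Gaussian priors.}
Let $r<\infty$. Write the rows of $B$ as $s_iu_i^\top$ with unit vectors $u_i$,
so that $R_{ij}=\ip{u_i}{u_j}$ whenever $\lambda_i\lambda_j>0$. Since
$\|B\mu\|_r^r=W\sum_i\lambda_i|\ip{u_i}\mu|^r$, Lemma~\ref{lem:prior} shows that
every $\pi$ satisfying \eqref{eq:second} obeys
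\begin{equation}\label{eq:use}
\int\sum_i\lambda_i|\ip{u_i}\mu|^r\,d\pi(\mu)\le Ca^r.
\end{equation}
The matrix $S=\sum_i\lambda_iu_iu_i^\top$ has Frobenius norm $\sqrt{v_2}$.

Let $A$ be positive semidefinite with Frobenius norm $1/2$. For $\pi=N(0,A)$,
the integral in \eqref{eq:second} equals $\det(I-A^2)^{-1/2}\le e^{1/4}$.
Therefore
\[
\sum_i\lambda_i(u_i^\top Au_i)^{r/2}\le Ca^r.
\]
The choice $A=I/(2\sqrt p)$ gives $a\ge cp^{-1/4}$. The choice
$A=S/(2\sqrt{v_2})$ gives numbers $u_i^\top Au_i\in[0,1]$ whose
$\lambda$-average is $\sqrt{v_2}/2$. For $r\le2$ the sum on the left is at
least this average. For $r\ge2$ it is at least the $(r/2)$-th power of the
average. This proves \eqref{eq:oracle1}.

\paragraph{A sparse prior.}
Let $r\ge2$ and $\ell=\lfloor v_2^{-1/2}\rfloor$, so that
$1\le\ell\le\sqrt p$ and $\ell\ge v_2^{-1/2}/2$. Draw indices
$I_1,\dots,I_\ell$ from $\lambda$ and uniform signs
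$\varsigma_1,\dots,\varsigma_\ell$, all independent, and put
\[
\zeta=\sum_{l=1}^\ell\varsigma_lu_{I_l}.
\]
We use Bernstein's inequality in Hilbert space
\citep[Theorem~3.4]{pinelis1994}. It states that a sum of independent centered
vectors of norm at most one, whose second moments add up to at most one, has
norm at least $h$ with probability at most $2\exp\{-h^2/(2+2h/3)\}$.

Every unit vector $u$ satisfies $\ell u^\top Su\le\ell\sqrt{v_2}\le1$, and
$\ell^2\operatorname{tr}S^2\le1$. So the inequality applies to each
$\ip{u_i}\zeta$ and to $\sqrt\ell S^{1/2}\zeta$. Take $h=C\log p$ with $C$
large, and let
\[
\mathcal Z=\Big\{z:\ \max_i|\ip{u_i}z|\le h,\ \ \ell z^\top Sz\le h^2\Big\}.
\]
Then $\Pr(\zeta\notin\mathcal Z)\le\frac12p^{-1-r/2}$. For $z\in\mathcal Z$,
the bound $\cosh x\le1+x^2$ on $[-1,1]$ gives
\[
\E e^{\ip\zeta z/h}
=\Big(\sum_i\lambda_i\cosh\frac{\ip{u_i}z}h\Big)^\ell
\le\Big(1+\frac{z^\top Sz}{h^2}\Big)^\ell\le e.
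\]
Hence the law of $\zeta/\sqrt h$, restricted to the event
$\{\zeta\in\mathcal Z\}$, satisfies \eqref{eq:second}.

Since $r\ge2$, conditioning on the indices and using Jensen's inequality gives
\[
\E\sum_i\lambda_i|\ip{u_i}\zeta|^r
\ge\E\sum_i\lambda_i\Big(\sum_l\ip{u_i}{u_{I_l}}^2\Big)^{r/2}
\ge\ell v_r\ge\frac1p.
\]
The event $\{\zeta\notin\mathcal Z\}$ contributes at most
$\ell^r\Pr(\zeta\notin\mathcal Z)\le1/(2p)$ to the left side. Thus
\eqref{eq:use} yields $h^{-r/2}\ell v_r\le Ca^r$. Finally,
$1/\ell\le2\sqrt{v_2}\le Ca^2$ by \eqref{eq:oracle1}, and \eqref{eq:oracle2}
follows.\qed

\subsection{Proof of Theorem \ref{theo:upper}}

\paragraph{The supremum norm.}
If $\|\theta\|_\infty\le\Delta$, rejection implies
$\|Z_0\|_\infty>\max_{1\le j\le J}\|Z_j\|_\infty$. By exchangeability this has
probability at most $1/(J+1)\le\alpha$. For general $\theta$, the test rejects
as soon as $\|\theta\|_\infty>\Delta+\sum_{j=0}^J\|Z_j\|_\infty$. Markov's
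inequality gives
$\rho_\Delta(\varphi_\infty,\Sigma)\le(J+1)\E\|Z_0\|_\infty/\alpha$, and
Theorem~\ref{theo:oracle}(a) finishes this case.

\paragraph{Level for $r<\infty$.}
Almost surely, $\hat s_i=0$ exactly when $s_i=0$, and then $Y_0(i)=\theta(i)$.
So the additional rejection rule is never triggered at $\theta=0$. Given the
weights, $U_m,U_{m,1},\dots,U_{m,J}$ are iid at $\theta=0$. The level is
therefore at most $2/(J+1)\le\alpha$.

\paragraph{Radius for $r<\infty$.}
We claim that
\begin{equation}\label{eq:radius}
\rho(\varphi_r,\Sigma)^r\le CW\,v_{2k}^{t/2}\,v_{2k+2}^{(1-t)/2}.
\end{equation}
If $\theta(i)\ne0$ for some $i$ with $s_i=0$, the test rejects almost surely.
Otherwise we can discard such coordinates. Put
$T_m=\sum_i\hat s_i^{\,r-m}\theta(i)^m$, with $T_0=\sum_i\hat s_i^{\,r}$. Since
$r=2kt+(2k+2)(1-t)$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|\theta\|_r^r\le T_{2k}^{\,t}\,T_{2k+2}^{\,1-t}.
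\end{equation}
For even $r$ we have $t=1$, and the second factor is absent.

Fix $m\in\mathcal M$. Given the weights, $U_m$ is a polynomial of degree $m$ in
Gaussian variables with mean $m^{-m/2}T_m$. By \citet[Theorem~8]{carbery2001},
every such polynomial $Q\neq0$ satisfies
\[
\Pr\big\{|Q|\le x(\E Q^2)^{1/2}\big\}\le Cmx^{1/m},\qquad x>0,
\]
with an absolute constant $C$. As $(\E Q^2)^{1/2}\ge|\E Q|$, we obtain
$|U_m|\ge cT_m$ with probability at least $1-\alpha/5$.

The ratio $\hat s_i/s_i$ has the $\chi_5$ distribution, which has a finite
moment of order $2(r-m)>-4$. Since $m$ is even, the Cauchy--Schwarz inequality
gives
\[
\E U_{m,1}^2=\sum_{i,j}\E\big[(\hat s_i\hat s_j)^{r-m}\big]\Sigma_{ij}^m
\le C\sum_{i,j}(s_is_j)^rR_{ij}^m=CW^2v_m.
\]
Hence $\max_j|U_{m,j}|\le CW\sqrt{v_m}$ with probability at least
$1-\alpha/5$. Likewise, $T_0\le CW$ with probability at least $1-\alpha/5$.

These are at most five events. On their intersection, acceptance implies
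$T_m\le CW\sqrt{v_m}$ for all $m\in\mathcal M\cup\{0\}$. By \eqref{eq:holder},
this is impossible when $\|\theta\|_r^r$ exceeds the right side of
\eqref{eq:radius}. This proves the claim.

\paragraph{Comparison with the oracle.}
For $1\le r\le2$, the right side of \eqref{eq:radius} equals $CWv_2^{r/4}$. By
\eqref{eq:oracle1},
\[
\frac{\rho(\varphi_r,\Sigma)}{\rho^*(\Sigma)}\le\frac{Cv_2^{1/4}}a
\le Ca^{-(2-r)/2}\le Cp^{(2-r)/8}.
\]

Let $r>2$ and $H=(\log p)^{r/2}$. The bound $v_m\le CHa^{m+2}$ holds at $m=2$
and at $m=r$ by Theorem~\ref{theo:oracle}. By log-convexity it holds at $m=2k$.
Also $v_{2k+2}\le v_r\le CHa^{r+2}$. Since $k+1=r/2+t$, we deduce from
\eqref{eq:radius} that
\[
\rho(\varphi_r,\Sigma)^r\le CWH^{1/2}a^{t(k+1)+(1-t)(r/2+1)}
=CWH^{1/2}a^{r-\gamma},
\]
where $\gamma=(r-2)/2+t(1-t)$ satisfies $0<\gamma\le(r+2)/2$. From $v_r\ge1/p$
and \eqref{eq:oracle2} we get $a\ge c(Hp)^{-1/(r+2)}$. Therefore
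\[
\Big(\frac{\rho(\varphi_r,\Sigma)}{\rho^*(\Sigma)}\Big)^r
\le CH^{1/2}a^{-\gamma}\le CHp^{\gamma/(r+2)}.
\]
Taking the $r$-th root completes the proof.\qed

\subsection{Proof of Theorem \ref{theo:lower}}

We construct random pairs $(\Sigma,\theta)$. Let $P_1$ be the resulting law of
$(Y_0,\dots,Y_N)$, and let $P_0$ be the law obtained when $\theta$ is replaced
by zero.

\begin{lemma}\label{lem:reduction}
Suppose that $\TV(P_0,P_1)\le1/4$, and that $\rho^*(\Sigma)\le\rho_0$ and
$\|\theta\|_r\ge\rho_1$ hold on an event of probability at least $3/4$. Then
$\Pi_r(p,N)\ge\rho_1/\rho_0$.
\end{lemma}

\begin{proof}
Otherwise some selfnormalized test has radius less than $\rho_1$ on this event.
It rejects with probability at least $\frac34\cdot\frac78$ under $P_1$ and at
most $\frac18$ under $P_0$. The difference exceeds $1/4$, a contradiction.
\end{proof}

We use two standard facts. First,
$\TV(P^{\otimes p},Q^{\otimes p})^2\le\{1+\chi^2(P\|Q)\}^p-1$. Second, let $M$
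and $M'$ be probability measures on a Euclidean space such that $e^{|x||y|}$ is
integrable with respect to $(M+M')^{\otimes2}$. Expanding the exponential in
$\iint e^{\ip xy}\,d(M-M')(x)\,d(M-M')(y)$ gives
\begin{equation}\label{eq:moments}
\int\frac{(\phi*M-\phi*M')^2}\phi
=\sum_{m\ge1}\frac1{m!}\Big|\int x^{\otimes m}\,d(M-M')(x)\Big|^2.
\end{equation}

\paragraph{A factor model for $r>2$.}
Set
\[
q=\max(2N,\lceil\log p\rceil)\quad\text{if }r=\infty,\qquad
q=\lceil p^{4/(r+2)}\rceil\quad\text{if }r<\infty.
\]
For large $p$ we have $\log p\le q\le p$ and $N\le q/2$. Let $A$ be a
$p\times q$ matrix with iid $N(0,1/q)$ entries, and put $\Sigma=AA^\top$. We
realize the noise as $Z_j=Ag_j$ with independent $g_j\sim N(0,I_q)$. The signal
$\theta$ will be independent of $A$.

\emph{Step 1: the oracle radius.} A $j\times q$ matrix of independent standard
normal variables has operator norm larger than $\sqrt j+\sqrt q+x$ with
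probability at most $e^{-x^2/2}$ \citep[Theorem~II.13]{davidson2001}. Take
$x^2=6j\log p$ and a union bound over sets of rows. With probability tending to
one, $A$ has rank $q$ and every submatrix $A_I$ consisting of $j$ rows satisfies
\begin{equation}\label{eq:submatrix}
\|A_I\|_{\mathrm{op}}^2\le C\Big(1+\frac{j\log p}q\Big),\qquad1\le j\le p.
\end{equation}
In particular, all variances $s_i^2$ are bounded.

On this event the oracle combines three tests. It rejects if $Y_0$ is outside
the range of $A$. Otherwise $\theta=Au$ for some $u$, it recovers $u+g_0$, and
it applies the $\chi^2$ test at level $\alpha/2$. It also applies the maximum
test to $Y_0$ at level $\alpha/2$. By Chebyshev's inequality and the Gaussian
tail bound, the power is at least $1-\alpha$ unless
\[
\theta=Au,\qquad|u|^2\le C\sqrt q,\qquad\|\theta\|_\infty^2\le C\log p.
\]
For such a vector, let $\theta_{(j)}$ be the $j$-th largest absolute value of
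its coordinates. Then \eqref{eq:submatrix} implies
\[
\theta_{(j)}^2\le C\min\Big\{\log p,\ \frac{\sqrt q}j+\frac{\log p}{\sqrt q}\Big\}.
\]
Taking $j=1$ gives $\|\theta\|_\infty\le Cq^{1/4}$. For $2<r<\infty$, summation
gives
\[
\|\theta\|_r^r\le C(\log p)^{r/2}\Big\{\sum_{j\ge1}\min(1,\sqrt q/j)^{r/2}+pq^{-r/4}\Big\}
\le C(\log p)^{r/2}\sqrt q,
\]
where the last step uses $r>2$ and the choice of $q$. So we may take
\begin{equation}\label{eq:rho0}
\rho_0=Cq^{1/4}\quad(r=\infty),\qquad
\rho_0=C\sqrt{\log p}\;q^{1/(2r)}\quad(r<\infty).
\end{equation}

\emph{Step 2: reduction to independent coordinates.} Write
$g_0=\sum_{j=1}^N\beta_jg_j+g^\perp$ with $g^\perp$ orthogonal to
$g_1,\dots,g_N$, and put $s=|g^\perp|^2/q$. Then $qs\sim\chi^2_{q-N}$ is
independent of $(\beta,g_1,\dots,g_N)$. Given $g_0,\dots,g_N$, the vector
$Ag^\perp$ has law $N(0,sI_p)$ and is independent of $Ag_1,\dots,Ag_N$. It
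follows that
\[
Y_0=\sum_{j=1}^N\beta_jY_j+\theta+\sqrt s\,z,\qquad z\sim N(0,I_p),
\]
where $\theta$, $s$, $z$ and $(\beta,Y_1,\dots,Y_N)$ are independent. Hence
\begin{equation}\label{eq:tv}
\TV(P_0,P_1)\le\TV\big(\theta+\sqrt s\,z,\ \sqrt s\,z\big).
\end{equation}
Since $q-N\ge q/2\to\infty$, we have $\Pr(s\ge1/4)\to1$.

\emph{Step 3: $r=\infty$.} Let $\theta$ have one nonzero coordinate, at a
uniformly distributed position, equal to $b=(\frac18\log p)^{1/2}$. Given
$s\ge1/4$, the $\chi^2$ divergence between the laws on the right of
\eqref{eq:tv} is $(e^{b^2/s}-1)/p\le p^{-1/2}$. Lemma~\ref{lem:reduction} with
$\rho_1=b$ and \eqref{eq:rho0} prove (a).

\emph{Step 4: $2<r<\infty$.} Let the coordinates of $\theta$ be iid, equal to
$\pm b$ with probability $f/2$ each and to zero otherwise. In both cases below
$pf\to\infty$, so we may take $\rho_1^r=pfb^r/2$. Let $c_0>0$ be a small
constant.

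For $r\ge4$, choose $b=1$ and $f=c_0/\sqrt p$. Given $s\ge1/4$, formula
\eqref{eq:moments} with $M'=\delta_0$ bounds the $\chi^2$ divergence per
coordinate by $Cf^2=Cc_0^2/p$. So \eqref{eq:tv} is at most $1/4$ if $c_0$ is
small and $p$ is large. By \eqref{eq:rho0},
\[
(\rho_1/\rho_0)^r\ge c(\log p)^{-r/2}(p/q)^{1/2}.
\]

For $2<r<4$, choose $b^2=\sqrt{q/p}\to0$ and $f=c_0\sqrt p/q\le1$. Then
\[
fb^2=c_0/\sqrt q,\qquad fb^4=c_0/\sqrt p.
\]
We first compare $\theta+\sqrt s\,z$ with $\sqrt{s+fb^2}\,z$, given $s\ge1/4$.
Put $y=b^2/s$, which is at most $1/2$ for large $p$. Let $M$ be the law of
$\theta(1)/\sqrt s$, and let $M'=N(0,fy)$. Their odd moments vanish and their
second moments agree. Both moments of order $2m$ lie in
$[0,(2m-1)!!\,fy^m]$. Since $\{(2m-1)!!\}^2\le(2m)!$ and
$\phi*M'\ge\phi/\sqrt2$, formula \eqref{eq:moments} bounds the $\chi^2$
divergence per coordinate by
\[
\sqrt2\,f^2\sum_{m\ge2}y^{2m}\le Cf^2b^8=Cc_0^2/p.
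\]
Next we compare $\sqrt{s+fb^2}\,z$ with $\sqrt s\,z$. The density of $qs$ is
unimodal and bounded by $C/\sqrt q$. Hence
$\TV(s+fb^2,s)\le C\sqrt q\,fb^2=Cc_0$. Again \eqref{eq:tv} is at most $1/4$
for small $c_0$ and large $p$, and now
\[
(\rho_1/\rho_0)^r\ge c(\log p)^{-r/2}(p/q)^{(6-r)/4}.
\]
In both cases $p/q\asymp p^{(r-2)/(r+2)}$, and Lemma~\ref{lem:reduction} proves
(b).

\paragraph{A hidden disturbance for $1\le r<2$.}
Fix $\eta>0$ and an integer $K\ge\max(2,1/\eta)$. In this part constants may
also depend on $N$, $\eta$ and $K$. Put
\[
f=p^{-r/4},\qquad\tau=p^{-\eta},\qquad b=\tau^2\sqrt f.
\]
Let $\mathcal G=\{0,\dots,K\}^{N+1}$, and draw $\xi=(\xi_x)_{x\in\mathcal G}$
uniformly from the probability simplex. Given $\xi$, label the coordinates
independently. Coordinate $i$ is \emph{clean} with probability $1-f$, and then
has loading $x_i=0$. With probability $f\xi_x$ it is \emph{disturbed} and has
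loading $x_i=x\in\mathcal G$. Define
\[
Z_j(i)=z_j(i)+\tau\ip{x_i}{g_j},\qquad 0\le j\le N,
\]
with independent $z_j\sim N(0,I_p)$ and $g_j\sim N(0,I_{N+1})$. Given the
labels, the $Z_j$ are iid centered Gaussian vectors, and $\Sigma$ is their
covariance. Let $\theta(i)=\pm b$ with independent uniform signs on the clean
coordinates, and $\theta(i)=0$ on the others.

\emph{Step 1: the radii.} With probability tending to one, at most
$2pf\le p/2$ coordinates are disturbed. We may then take
$\rho_1=b(p/2)^{1/r}$. The oracle knows the labels and uses two tests of level
$\alpha/2$. On the clean coordinates the noise is white. There the $\chi^2$ test
has Euclidean radius at most $Cp^{1/4}$, and hence $\ell_r$ radius at most
$Cp^{1/r-1/4}$. On the disturbed coordinates the variances are bounded, so the
noise has expected $\ell_r$ norm at most $C(pf)^{1/r}=Cp^{1/r-1/4}$. By Markov's
inequality, thresholding the $\ell_r$ norm gives a radius of the same order.
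Thus $\rho_0=Cp^{1/r-1/4}$ is admissible, and
\begin{equation}\label{eq:ratio}
\rho_1/\rho_0\ge cp^{(2-r)/8-2\eta}.
\end{equation}

\emph{Step 2: $\TV(P_0,P_1)\to0$.} The law of the square matrix
$G=(g_0,\dots,g_N)$ does not depend on $p$, and $G$ is almost surely invertible.
By dominated convergence it suffices to prove the claim conditionally on a fixed
invertible $G$. Let $e_0=(1,0,\dots,0)^\top$ and
$w=\tau\sqrt f\,(G^\top)^{-1}e_0$, so that $\tau G^\top w=be_0$.

For a probability measure $M$ on $\R^{N+1}$, let $Q(M)$ be the law of
$z+\tau G^\top x$, where $z\sim N(0,I_{N+1})$ and $x\sim M$ are independent.
Given $\xi$ and $G$, the vectors $(Y_0(i),\dots,Y_N(i))$, $i\le p$, are iid.
Their law is $Q(M_0(\xi))$ under $P_0$ and $Q(M_1(\xi))$ under $P_1$, where
\[
M_0(\xi)=(1-f)\delta_0+f\sum_{x\in\mathcal G}\xi_x\delta_x,\qquad
M_1(\xi)=(1-f)\frac{\delta_w+\delta_{-w}}2+f\sum_{x\in\mathcal G}\xi_x\delta_x.
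\]

No nonzero polynomial of degree at most $K$ vanishes on $\mathcal G$. So every
linear functional on these polynomials is a combination of evaluations at points
of $\mathcal G$, with coefficients that depend linearly on the functional. The
functional $F\mapsto\frac12\{F(w)+F(-w)\}-F(0)$ has norm
$O(|w|^2)=O(\tau^2f)$. Hence there is $\zeta\in\R^{\mathcal G}$, not depending
on $\xi$, such that $|\zeta|=O(\tau^2)$ and
\[
(1-f)\Big\{\frac{F(w)+F(-w)}2-F(0)\Big\}=f\sum_{x\in\mathcal G}\zeta_xF(x)
\]
for all polynomials $F$ of degree at most $K$. The choice $F=1$ shows that
$\sum_x\zeta_x=0$. Since $\xi$ is uniform on a simplex of fixed dimension and
$\zeta\to0$, we have $\TV(\xi+\zeta,\xi)\to0$. In particular, $\xi+\zeta$ lies
in the simplex with probability tending to one.

When it does, $M_1(\xi)$ and $M_0(\xi+\zeta)$ are probability measures with the
same moments up to order $K$. Their images under $\tau G^\top$ are supported in
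a ball of radius $O(\tau)$, and $Q(M_0(\xi+\zeta))$ has density at least
$(1-f)\phi$. By \eqref{eq:moments},
\[
\chi^2\big(Q(M_1(\xi))\,\|\,Q(M_0(\xi+\zeta))\big)=O(\tau^{2K+2})=o(1/p),
\]
uniformly in $\xi$. The $p$-fold products are therefore at total variation
distance $o(1)$. Averaging over $\xi$ and using $\TV(\xi+\zeta,\xi)\to0$ proves
the claim. Lemma~\ref{lem:reduction} and \eqref{eq:ratio}, with
$\eta<\varepsilon/2$, give (c).\qed

\subsection{Proof of Corollary \ref{cor:banach}}

For $r=2$ the weights cancel and $U_2=\ip{V_1}{V_2}$, which is defined in any
separable Hilbert space. Use this statistic without the additional rejection
rule. The Carbery--Wright bound does not depend on the dimension, so the proof
of \eqref{eq:radius} gives a radius of at most
$C\|\Sigma\|_{\mathrm{HS}}^{1/2}$. Conversely, restrict $\theta$ to the span of
finitely many eigenvectors of $\Sigma$. The remaining coordinates are then
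independent of the others and carry no information. By \eqref{eq:oracle1} and
passage to the limit, $\rho^*(\Sigma)\ge c\|\Sigma\|_{\mathrm{HS}}^{1/2}$. This
oracle rate is known \citep{laurent2012,blanchard2021}. The first assertion
follows.

Now let $T:\R^p\to E$ be linear with $\|x\|_r\le\|Tx\|\le2\|x\|_r$. Consider the
noise $TZ_0$ with $Z_0\sim N(0,\Sigma)$. The oracle detects every signal outside
$T(\R^p)$ without error, so its radius in $E$ is at most $2\rho^*(\Sigma)$.
Composing a selfnormalized test on $E$ with $T$ gives a selfnormalized test on
$\R^p$ whose radius is no larger. Hence $\Pi(E,N)\ge\Pi_r(p,N)/2$.

Finite-dimensional spaces have type $2$ and cotype $2$, so assume that $E$ is
infinite-dimensional. By the theorem of \citet{maurey1976}, maps $T$ as above
exist for every $p$ when $r$ is the supremum of the type exponents of $E$, and
also when $r\in[2,\infty]$ is the infimum of its cotype exponents. If
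$\Pi(E,N)<\infty$, Theorem~\ref{theo:lower} forces both numbers to equal $2$.
Finally, $L^r([0,1])$ contains every $\ell_r^p$ isometrically, and $C([0,1])$
contains every $\ell_\infty^p$ isometrically.\qed

\end{document}
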